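\documentclass[11pt]{article}
\usepackage{natbib}
\usepackage{amssymb,amsmath}
\usepackage[onehalfspacing]{setspace}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\I}{\mathcal{I}_{\alpha,[a,b]}}
\newcommand{\domI}{\succeq_{\alpha,[a,b]-I}}
\newcommand{\domW}{\succeq_{\alpha,[a,b]-W}}

\begin{document}

\title{The Alpha,[a,b] Stochastic Orders:\\ An Exact Characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\thispagestyle{empty}

\noindent\textsc{Abstract}:
\begin{quote}
Light and Perlroth introduced the $\alpha,[a,b]$-concave stochastic orders and gave a sufficient condition for domination when $\alpha$ is an integer. We give a necessary and sufficient condition for every real $\alpha>1$ and every pair of distributions on $[a,b]$. Domination holds exactly when the difference of the distributions splits into weighted mean-preserving spreads on non-overlapping intervals and a last piece that satisfies a one-parameter integral inequality. When the difference changes sign finitely many times, an explicit finite procedure decides the comparison. No small family of test functions can replace this procedure: after normalization, every family that generates the order is dense in the whole utility class. We also determine the maximal generator of the sufficient order of Light and Perlroth, and apply the results to self-protection and to precautionary saving.
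\end{quote}

\newpage

\section{Introduction}

A stochastic order is most useful when it comes with a test. Second order stochastic dominance (SOSD) is defined by all increasing concave utility functions, but it can be checked with a one-parameter family of integrals (\cite{hadar1969}, \cite{rothschild1970}). \cite{light2021} weaken SOSD by consulting only the increasing functions $u$ on $[a,b]$ for which $(u(b)-u(x))^{1/\alpha}$ is convex. The resulting $\alpha,[a,b]$-concave orders can rank a lottery above a riskier one that has a higher mean. Their main tool is an $n$-parameter family of integral inequalities that implies domination for an integer $\alpha=n$. They point out that this condition is not necessary, and they regard a simple characterization as unlikely. In this paper we characterize these orders.

For an illustration, let $[a,b]=[0,4]$ and $\alpha=2$, and consider the following lotteries.
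\begin{equation}\label{eq:lotteries}
\begin{array}{c|ccccc}
\text{outcome}&0&1&2&3&4\\ \hline
F&0&3/7&0&4/7&0\\
G&1/7&0&4/7&0&2/7
\end{array}
\end{equation}
Lottery $G$ has the higher mean and the higher variance. The condition of Light and Perlroth fails, because $\max\{2-x,0\}(4-x)$ has expectation $9/7$ under $F$ and only $8/7$ under $G$. Nevertheless $F$ dominates $G$. As Section \ref{sec:motivating} explains, the condition fails because it measures all shortfalls from the same point $b=4$, whereas the low outcomes should be measured from the point $3$.

Our main result, Theorem \ref{thm:main}, shows that this is the only thing that can go wrong. We first reduce the sufficient condition to a single parameter and extend it to real $\alpha$ (Proposition \ref{prop:weighted}). We then prove that $F$ dominates $G$ if and only if the outcomes can be cut into intervals, each with its own reference point, so that the top interval satisfies this condition and every other interval carries a weighted mean-preserving spread. No assumption is made on the distributions.

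The intervals and reference points do not have to be guessed. Theorem \ref{thm:test} finds them from left to right, in finitely many rounds, whenever $dG-dF$ changes sign finitely many times. Arbitrary distributions reduce to this case by rounding. Theorem \ref{thm:dense} shows that a test which adapts to $F$ and $G$ is unavoidable, since any fixed family of utility functions that generates the order must be dense in the whole class.

We give two applications. The first solves the self-protection comparison of \cite{light2021} for every $\alpha$, without their assumption on the means. The second extends their result on precautionary saving to a larger class of agents. In Appendix \ref{app:maximal} we find the maximal generator of their sufficient order, for which they obtained a partial description when $n=2$.

The closest earlier work, apart from \cite{light2021}, concerns other orders. \cite{light2022} describe the utility functions behind the lower partial moment orders of \cite{fishburn1976}. Comparing lower partial moments of degree $\alpha$ is necessary for the order studied here, but it is not sufficient (Example \ref{ex:reject}). \cite{vickson1975,vickson1977} gives necessary and sufficient conditions and a dynamic programming algorithm for dominance under decreasing absolute risk aversion, when the distribution functions cross finitely many times. That class is also defined by a nonlinear condition on derivatives. We share with Vickson and with \cite{meyer1977} the idea of searching for a least favorable utility function. Our use of its first order condition as a certificate resembles the ground state method for differential inequalities, and Lemma \ref{lem:cut} is a version of the decomposition of the convex order into irreducible components (see \cite{beiglbock2016}). \cite{gollier2018} discuss the method of replacing a utility class by a small basis, which Theorem \ref{thm:dense} rules out here. Finally, the coupling approach of \cite{strassen1965} requires a class that is closed under minima (see \cite{yang2026}), and the present class is not.\footnote{For $\alpha>1$ it contains $-(b-x)^\alpha$ and the constant $-k$, but not their minimum when $0<k<(b-a)^\alpha$.}

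Section \ref{sec:main} states the results, Section \ref{sec:app} gives the applications, and Section \ref{sec:con} concludes. The maximal generator and the proofs are in the Appendix. We cite results of \cite{light2021} by their numbers in the arXiv version.

\subsection{A motivating example: Two reference points}\label{sec:motivating}

Return to the lotteries in (\ref{eq:lotteries}). Up to a constant, the relevant utility functions are $-\phi^2$, where $\phi\ge0$ is convex and $\phi(4)=0$. Writing $\phi_i=\phi(i)$, seven times the gain in expected utility from choosing $F$ is
\[
\big[\phi_0^2-3\phi_1^2+3\phi_2^2\big]+\big[\phi_2^2-4\phi_3^2\big].
\]
Convexity gives $\phi_1\le(\phi_0+\phi_2)/2$, so the first bracket is at least $(\phi_0-3\phi_2)^2/4$. It also gives $\phi_3\le\phi_2/2$, so the second bracket is nonnegative. Hence $F$ dominates $G$.

The two brackets share the probability of the outcome $2$, and they vanish on different lines: the first when $\phi$ is proportional to $3-x$, the second when it is proportional to $4-x$. Multiplying the coefficients $(1,-3,3)$ of the first bracket by $3-x$ gives $(3,-6,3)$, which is a mean-preserving spread. We will see that every domination has a proof of this form.

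\section{Characterizing the $\alpha,[a,b]$-concave stochastic order}\label{sec:main}

Fix $a<b$ and a real number $\alpha>1$. (The case $\alpha=1$ is SOSD.) Monotonicity is understood in the weak sense, and $z_+=\max\{z,0\}$. Let $\C$ be the set of convex functions $\phi:[a,b]\to[0,\infty)$ with $\phi(b)=0$. Such functions are decreasing and bounded.

\begin{definition}[\cite{light2021}]
Let $\I=\{k-\phi^\alpha: k\in\R,\ \phi\in\C\}$. For distributions $F$ and $G$ on $[a,b]$, write $F\domI G$ if $\int u\,dF\ge\int u\,dG$ for all $u\in\I$.
\end{definition}

A \emph{measure} will mean a finite signed Borel measure on $[a,b)$. We write $|\tau|$ for the variation of $\tau$, $\|\tau\|$ for its total variation norm, and $\delta_x$ for the unit mass at $x$. Throughout,
\[
\sigma\ \text{ is the restriction of }\ dG-dF\ \text{ to }\ [a,b).
\]
Thus $F\domI G$ if and only if
\begin{equation}\label{eq:dom}
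\int\phi^\alpha\,d\sigma\ge0\qquad\text{for all }\phi\in\C .
\end{equation}
Every measure is a positive multiple of $\sigma$ for some $F$ and $G$, because unused probability can be placed at $b$.

\medskip
\textbf{A one-parameter sufficient condition.} For a measure $\tau$ and $c,r\in[a,b]$, define the jointly continuous function
\[
T_\tau(c,r)=\int(c-x)_+\,(r-x)_+^{\alpha-1}\,d\tau(x).
\]

\begin{definition}
A measure $\tau$ \emph{passes at $r$} if $T_\tau(c,r)\ge0$ for all $c\in[a,r]$. We say that $F$ dominates $G$ in the \emph{$\alpha,[a,b]$-weighted order}, and write $F\domW G$, if $\sigma$ passes at $b$.
\end{definition}

Passing at $r$ is the integral condition for SOSD, with probabilities weighted by a power of the distance to the reference point $r$. For an integer $n$, Light and Perlroth say that $F$ dominates $G$ in the $n,[a,b]$-sufficient order if $\int\prod_{i=1}^n(c_i-x)_+\,d\sigma\ge0$ for all $c_1,\dots,c_n\in[a,b]$.

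\begin{proposition}\label{prop:weighted}
(i) For every real $\alpha>1$, $F\domW G$ implies $F\domI G$.

(ii) If $\alpha=n$ is an integer, the weighted order coincides with the $n,[a,b]$-sufficient order.
\end{proposition}

So $n-1$ of the $n$ parameters can be set equal to $b$. In particular, the second inequality in Proposition 4 of \cite{light2021} follows from the first.\footnote{Their Proposition 3 is stated for real $\alpha$ with $n=\lceil\alpha\rceil$. The proof gives $n=\lfloor\alpha\rfloor$, and the ceiling cannot be used. On $[0,1]$, $F=\delta_{1/2}$ dominates $G=\frac14\delta_0+\frac34\delta_1$ in the $2$-sufficient order, but $-(1-x)^\alpha$ strictly prefers $G$ when $\alpha<2$.}

\medskip
\textbf{A necessary and sufficient condition.} The following measures are the ones that the weighted order overlooks.

\begin{definition}
Let $a\le p<q\le r\le b$. A measure $\tau$ is an \emph{$\alpha$-spread on $[p,q]$ with reference point $r$} if it is concentrated on $[p,q]\setminus\{r\}$ and
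\begin{equation}\label{eq:spread}
\int(r-x)^{\alpha-1}d\tau=0,\qquad \int(r-x)^{\alpha}d\tau=0,\qquad T_\tau(c,r)\ge0\ \text{ for } c\in[p,q].
\end{equation}
It is \emph{irreducible} if $T_\tau(c,r)>0$ for all $c\in(p,q)$.
\end{definition}

In words, $(r-x)^{\alpha-1}\tau$ is a mean-preserving spread in the sense of \cite{rothschild1970}. Note that $T_\tau(c,r)=0$ for $c\notin(p,q)$.

\begin{theorem}\label{thm:main}
Let $F$ and $G$ be arbitrary distributions on $[a,b]$. Then $F\domI G$ if and only if
\[
\sigma=\sigma_0+\sum_{j\ge1}\sigma_j,\qquad \sum_{j\ge0}\|\sigma_j\|<\infty,
\]
where $\sigma_0$ passes at $b$ and the $\sigma_j$, $j\ge1$, are at most countably many $\alpha$-spreads (possibly none). In this case the decomposition can be chosen so that:
\begin{enumerate}
\item[(a)] $\sum_{j\ge0}|\sigma_j|=|\sigma|$.
\item[(b)] For some $p_0\in[a,b]$, $\sigma_0$ is concentrated on $[p_0,b)$, the spreads are irreducible, and their intervals $[p_j,q_j]$ lie in $[a,p_0]$ and have disjoint interiors.
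\item[(c)] The reference points satisfy $r_j<b$, and $r_i\le r_j$ whenever $q_i\le p_j$.
\end{enumerate}
\end{theorem}

We call a decomposition \emph{ordered} if it satisfies (a)--(c). In an ordered decomposition each piece is simply $\sigma$ on the interior of its interval, together with a share of any atoms at the endpoints. The theorem is therefore a family of integral conditions on $F$ and $G$ themselves.

The intervals come from a least favorable utility function $-\phi^\alpha$. The first order condition forces $\phi$ to be affine on each interval, and the reference point is the zero of that affine piece. A least favorable function need not exist, so the proof perturbs $\sigma$ and passes to the limit in the decomposition.

\medskip
\textbf{An explicit test.} Every measure $\tau$ passes at $a$, and by continuity there is a largest point $r^*(\tau)\in[a,b]$ at which it passes. It then passes at all smaller points (Lemma \ref{lem:mono}), so $r^*(\tau)$ can be located by bisection. Start with $\tau=\sigma$ and proceed as follows.
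\begin{enumerate}
\item Compute $r=r^*(\tau)$. If $r=b$, \emph{accept}.
\item Let $(p,q)$ be the leftmost component of $\{c\in(a,r):T_\tau(c,r)>0\}$. If there is none, \emph{reject}. Put $\tau'=\tau|_{[a,q)}+\theta\delta_q$, where $\theta=0$ if $q=r$, and otherwise
\[
\theta=-(r-q)^{1-\alpha}\int_{[a,q)}(r-x)^{\alpha-1}d\tau .
\]
\item If $\tau'$ is not an $\alpha$-spread on $[p,q]$ with reference point $r$, \emph{reject}. Otherwise replace $\tau$ by $\tau-\tau'$ and return to step 1.
\end{enumerate}

We say that a measure has \emph{at most $k$ negative runs} if there are $k$ intervals (single points are allowed) such that it is nonpositive on each of them and nonnegative outside their union. Some finite $k$ works for all finite lotteries, and for all pairs of densities that cross finitely many times.

\begin{theorem}\label{thm:test}
(i) Suppose that $\sigma$ has at most $k$ negative runs. Then the test stops after at most $k+1$ rounds, and it accepts if and only if $F\domI G$. In this case the ordered decomposition is unique and the test computes it.

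(ii) For arbitrary $F$ and $G$, obtain $F_N$ from $F$ by rounding outcomes up, and $G_N$ from $G$ by rounding outcomes down, to the grid $\{a+i(b-a)/N: 0\le i\le N\}$. Then $F\domI G$ if and only if the test accepts $(F_N,G_N)$ for every $N$.
\end{theorem}

The weighted order, and hence the condition of Light and Perlroth, corresponds to acceptance in the first round.

\begin{example}
For the lotteries in (\ref{eq:lotteries}), $7\sigma=\delta_0-3\delta_1+4\delta_2-4\delta_3$. The values of $7T_\sigma(c,3)$ at $c=0,1,2,3$ are $0,3,0,1$, and $7T_\sigma(2,r)=3-r$ for $r\ge2$. So $r^*(\sigma)=3$, and the test removes $(\delta_0-3\delta_1+3\delta_2)/7$. The remainder $(\delta_2-4\delta_3)/7$ passes at $4$, and the test accepts.
\end{example}

\begin{example}\label{ex:reject}
Keep $\alpha=2$ and $[a,b]=[0,4]$. Let $F=(3\delta_1+5\delta_3)/8$ and $G=(\delta_0+4\delta_2+3\delta_4)/8$. The function $8\int(c-x)_+^2d\sigma$ equals $c^2$ on $[0,1]$ and $2c^2-10c+13>0$ on $[2,3]$. It is concave on $[1,2]$ and on $[3,4]$, and it vanishes at $4$. So all second lower partial moments favor $F$. Yet $F$ does not dominate $G$, since $\phi(x)=\max\{6-2x,4-x\}$ gives $8\int\phi^2d\sigma=-1$.
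\end{example}

\textbf{No small family of test functions.} The inequalities in Theorem \ref{thm:main} depend on the pair $F,G$. Our last theorem shows that no fixed list of inequalities is substantially shorter than the definition.

\begin{theorem}\label{thm:dense}
Let $\mathcal U$ be a set of bounded measurable functions on $[a,b]$ such that, for all $F$ and $G$,
\[
F\domI G\iff \int v\,dF\ge\int v\,dG\ \text{ for all }v\in\mathcal U .
\]
Then every continuous $u\in\I$ is a uniform limit of functions $A_nv_n+B_n$ with $v_n\in\mathcal U$, $A_n>0$ and $B_n\in\R$.
\end{theorem}

No sums of members of $\mathcal U$ appear in the conclusion. For example, there is no $k$ for which it suffices to check (\ref{eq:dom}) on piecewise linear functions with at most $k$ kinks. For SOSD one kink is enough.

\section{Applications}\label{sec:app}

\subsection{Self-protection problems}

An agent with wealth $w_0$ faces a possible loss $L$, as in \cite{ehrlich1972}. Spending $e_x$ on protection makes the probability of the loss $\pi_x$, and spending $e_y$ makes it $\pi_y$, where $0<\pi_x<\pi_y<1$ and $\lambda:=(e_x-e_y)/L\in(0,1)$. Let $G$ and $F$ be the respective distributions of final wealth, and let $[a,b]=[w_0-L-e_x,\,w_0-e_y]$. Proposition 6 of \cite{light2021} determines when less protection dominates in the case that $\alpha=2$ and the extra protection is profitable in expectation. We remove both restrictions.

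\begin{proposition}\label{prop:self}
Let $\gamma=\alpha/(\alpha-1)$. Then $F\domI G$ if and only if at least one of the following holds:
\begin{enumerate}
\item[(A)] $\pi_x(1+\lambda)^\alpha+(1-\pi_x)\lambda^\alpha\ge\pi_y$ \ and \ $\pi_x(1+\lambda)^{\alpha-1}\ge\pi_y(1-\lambda)$.
\item[(B)] $(1-\lambda)^\gamma\pi_x^{1-\gamma}+\lambda^\gamma(1-\pi_x)^{1-\gamma}\le\pi_y^{1-\gamma}$.
\end{enumerate}
\end{proposition}

Condition (A) is the weighted order, and (B) accounts for a reference point below $b$. For instance, take $\alpha=2$, $\lambda=1/2$ and $\pi_x=0.1$. The sufficient order selects less protection when $\pi_y\le0.3$, and the exact threshold is $\pi_y\le0.36$.

\subsection{Precautionary saving}

An agent with wealth $w_0$ chooses savings $s\in[0,w_0]$ to maximize $u(w_0-s)+\int u(Rs+y)\,dF(y)$. Here $R>0$, income $y$ lies in $[0,\bar y]$, and $u$ is increasing, strictly concave and continuously differentiable on $[0,\infty)$. Let $g(F)$ be the optimal savings, and put $[a,b]=[0,Rw_0+\bar y]$.

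\begin{proposition}\label{prop:saving}
Suppose that $u'(z)=u'(b)+(b-z)^{\alpha-1}\psi(z)$ on $[a,b]$ for some $\psi\in\C$. If $F\domW G$, then $g(G)\ge g(F)$.
\end{proposition}

Proposition 5(i) of \cite{light2021} assumes that $\alpha=2$ and that $\sqrt{u'-u'(b)}$ is convex. This implies our assumption by Lemma \ref{lem:basic}. The converse fails, for example, when $\psi(z)=(b-z)+(c-z)_+$ with $a<c<b$.

\section{Concluding Remarks}\label{sec:con}

The $\alpha,[a,b]$-concave order is generated by one integral condition together with weighted mean-preserving spreads, and the pieces can be arranged along the outcome line. This structure gives an exact test, although the order has no small basis. The characterization holds for all distributions on $[a,b]$. The test is finite when there are finitely many sign changes, while in general it requires a sequence of finite tests. A natural next step is to turn it into a statistical test for distributions estimated from data.

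\appendix

\section{Appendix: The maximal generator of the sufficient order}\label{app:maximal}

The maximal generator of a stochastic order is the set of bounded measurable $u$ such that $\int u\,dF\ge\int u\,dG$ whenever $F$ dominates $G$ (\cite{muller1997}). \citet[Appendix A]{light2021} show that the maximal generator of $\domI$ is $\I$. For the $2$-sufficient order they find a set that contains the maximal generator. By Proposition \ref{prop:weighted}, the next result determines it for every $n$.

\begin{proposition}\label{prop:maximal}
The maximal generator of $\domW$ is
\[
\{k-(b-x)^{\alpha-1}\psi(x):\ k\in\R,\ \psi\in\C\}.
\]
\end{proposition}

\begin{proof}
These functions belong to the maximal generator by Lemma \ref{lem:basic}(ii) below. Conversely, let $u$ belong to it. Put $\psi(x)=(u(b)-u(x))(b-x)^{1-\alpha}$ for $x<b$ and $\psi(b)=0$. Let $\nu$ be either $\delta_y$ or $\lambda\delta_y+(1-\lambda)\delta_z-\delta_{\lambda y+(1-\lambda)z}$, where $y,z\in[a,b]$ and $\lambda\in[0,1]$. The measure $\tau=(b-x)^{1-\alpha}\nu|_{[a,b)}$ passes at $b$, so $\int\psi\,d\nu=\int(u(b)-u)\,d\tau\ge0$. Hence $\psi$ is nonnegative and convex.
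\end{proof}

\section{Appendix: Proofs}

Write $e(x)=b-x$. We use two standard facts. First, a convex function on a compact interval is the bounded pointwise limit of its piecewise linear interpolants. Each interpolant is an affine function plus a nonnegative combination of the functions $(c-x)_+$, and for a member of $\C$ no affine part is needed. Second, every $\psi\in\C$ can be written as
\begin{equation}\label{eq:hinge}
\psi(x)=\kappa\mathbf 1_{\{a\}}(x)+\int_{(a,b]}(c-x)_+\,m(dc),
\end{equation}
where $\kappa\ge0$ and $m$ is a nonnegative, possibly infinite, Borel measure.

\begin{lemma}\label{lem:basic}
(i) If $f\ge0$ is convex and $\ell>0$ is affine on an interval, then $f^\alpha\ell^{1-\alpha}$ is convex there. If $\phi\in\C$, then $\phi^\alpha e^{1-\alpha}$, set equal to $0$ at $b$, belongs to $\C$.

(ii) Suppose that $\tau$ passes at $b$. Then $\int e^{\alpha-1}\psi\,d\tau\ge0$ for all $\psi\in\C$, and $\int\phi^\alpha d\tau\ge0$ for all $\phi\in\C$. If in addition $\phi\ge e$, then $\int\phi^\alpha d\tau\ge\int e^\alpha d\tau$.

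(iii) If $\tau$ is an $\alpha$-spread on $[p,q]$, then $\int f^\alpha d\tau\ge0$ for every convex $f:[p,q]\to[0,\infty)$.
\end{lemma}

\begin{proof}
(i) The function $(y,z)\mapsto z(y/z)^\alpha$ is convex on $[0,\infty)\times(0,\infty)$ and increasing in $y$. This gives the first claim. If $\phi\in\C$, then $\phi$ is at most a constant times $e$, so $\phi^\alpha e^{1-\alpha}$ tends to $0$ at $b$.

(ii) The first inequality holds for $\psi=(c-x)_+$, and hence for all $\psi\in\C$ by interpolation. Apply it to $\psi=\phi^\alpha e^{1-\alpha}$ and, when $\phi\ge e$, to $\psi=\phi^\alpha e^{1-\alpha}-e\in\C$.

(iii) Let $r$ be the reference point and $\nu=(r-x)^{\alpha-1}\tau$. By (\ref{eq:spread}) and interpolation, $\int\psi\,d\nu\ge0$ for every finite convex function $\psi$ on $[p,q]$. If $q<r$, take $\psi=f^\alpha(r-x)^{1-\alpha}$. If $q=r$, this $\psi$ is convex on $[p,q)$ and $|\nu|$-integrable. Replace it on $[y,q]$ by a supporting line at $y$, and let $y\uparrow q$. The modified functions lie between a fixed affine function and $\psi$, so dominated convergence applies.
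\end{proof}

\begin{lemma}\label{lem:mono}
Let $a\le c\le r<r'\le b$, and suppose that $\tau$ passes at $r'$. Then $T_\tau(c,r)\ge0$, and equality holds only if $\tau$ vanishes on $[a,c)$.
\end{lemma}

\begin{proof}
We may assume that $c>a$. Let $h(x)=(c-x)\big((r-x)/(r'-x)\big)^{\alpha-1}$ for $x<c$, and $h(x)=0$ for $x\ge c$. Put $A=r'-c$ and $B=r'-r$, so that $A\ge B>0$. For $x<c$ and $y=r'-x$ we have $h(x)=y\,g(1/y)$, where $g(s)=(1-As)(1-Bs)^{\alpha-1}$ on $(0,1/A)$. Now
\[
g''(s)=(\alpha-1)B(1-Bs)^{\alpha-3}\big[2A(1-Bs)+(\alpha-2)B(1-As)\big].
\]
Since $0<1-As\le1-Bs$, the bracket is at least $(2A-B)(1-Bs)>0$. Thus $h''(x)=y^{-3}g''(1/y)>0$ for $x<c$. As $h\ge0$ and $h$ is continuous at $c$, it follows that $h(x)=\int_{(a,c]}(z-x)_+m(dz)$ with $m=h''(z)\,dz+|h'(c-)|\delta_c$. Therefore
\[
T_\tau(c,r)=\int h(x)(r'-x)_+^{\alpha-1}d\tau(x)=\int_{(a,c]}T_\tau(z,r')\,m(dz)\ge0 .
\]
Equality forces $T_\tau(\cdot,r')=0$ on $[a,c]$. Differentiating twice then shows that $(r'-x)^{\alpha-1}\tau$ vanishes on $[a,c)$.
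\end{proof}

\begin{lemma}\label{lem:cut}
Let $\nu$ be a measure on $[a,r)$ such that $H(c)=\int(c-x)_+d\nu\ge0$ on $[a,r]$. For each component $J=(p,q)$ of $\{c\in(a,r):H(c)>0\}$, define
\[
\nu_J=\nu|_J+H'(p+)\delta_p-H'(q-)\delta_q,
\]
omitting the last term if $q=r$. Then $\sum_J|\nu_J|\le|\nu|$, $\sum_J\nu_J=\nu$, and
\begin{equation}\label{eq:potential}
\int(c-x)_+d\nu_J=H(c)\mathbf 1_J(c)\qquad\text{for }c\in[a,r).
\end{equation}
The measure $\nu_J$ integrates affine functions to zero if $q<r$. It also does so for $q=r$, provided that $\nu$ does.
\end{lemma}

\begin{proof}
Extend $H$ by zero to the left of $a$. We have $H'(c+)=\nu([a,c])$ and $H'(c-)=\nu([a,c))$. At a zero $z<r$ of $H$, the numbers $H'(z+)$ and $-H'(z-)$ are nonnegative and add up to $\nu(\{z\})$. Each point is the left endpoint of at most one component and the right endpoint of at most one. Hence $\sum_J|\nu_J|\le|\nu|$.

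For $c<r$ we have $\nu_J([a,c])=H'(c+)\mathbf 1_{[p,q)}(c)$, and integration gives (\ref{eq:potential}). So $\sum_J\nu_J$ and $\nu$ have the same function $H$ on $[a,r)$, and they are equal. If $q<r$, then $\int(c-x)\,d\nu_J=0$ for all $c\in[q,r)$, so $\nu_J$ integrates affine functions to zero. If $q=r$, then $\nu_J$ has total mass $\nu([a,r))$, and $\int(r-x)\,d\nu_J=H(r)=\int(r-x)\,d\nu$.
\end{proof}

\subsection{Proofs of the results in Section \ref{sec:main}}

\begin{proof}[Proof of Proposition \ref{prop:weighted}]
Part (i) is contained in Lemma \ref{lem:basic}(ii). For part (ii), taking $c_2=\dots=c_n=b$ shows that the sufficient order implies the weighted order. Conversely, $g(s)=\prod_i(1-(b-c_i)s)_+$ is convex on $(0,\infty)$, being a product of nonnegative decreasing convex functions. So $\psi=e\,g(1/e)$ is convex on $[a,b)$. It satisfies $0\le\psi\le e$, and hence extends to a member of $\C$. Since $e^{n-1}\psi=\prod_i(c_i-x)_+$, Lemma \ref{lem:basic}(ii) completes the proof.
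\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A decomposition implies (\ref{eq:dom}) by parts (ii) and (iii) of Lemma \ref{lem:basic}. Now assume (\ref{eq:dom}). We construct an ordered decomposition in four steps.

\textbf{Step 1.} \emph{A perturbed problem.} Fix $\varepsilon>0$ and let $\sigma^\varepsilon=\sigma+\varepsilon\delta_a$. Consider minimizing
\[
V(\phi)=\int\phi^\alpha d\sigma^\varepsilon\qquad\text{over }\phi\in e+\C .
\]
By (\ref{eq:dom}), $V(\phi)\ge\varepsilon\phi(a)^\alpha$, so a minimizing sequence is uniformly bounded. By Helly's selection theorem and dominated convergence, a minimizer $\phi$ exists. The function $w=\phi^{\alpha-1}$ is bounded, and it is positive on $[a,b)$.

For $\psi\in\C$, the function $\phi+t\psi$ is feasible for all $t\ge0$. For $\psi=\phi-e$ it is feasible for all $t\ge-1$. Differentiating at $t=0$ gives
\[
\int\psi w\,d\sigma^\varepsilon\ge0\quad(\psi\in\C),\qquad \int(\phi-e)w\,d\sigma^\varepsilon=0 .
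\]
Thus $H(c)=\int(c-x)_+w\,d\sigma^\varepsilon$ is nonnegative on $[a,b]$, and $H(b)=V(\phi)>0$. Representing $\phi-e$ as in (\ref{eq:hinge}), we obtain
\[
\kappa\,w(a)\,\sigma^\varepsilon(\{a\})+\int H\,dm=0 .
\]
Applying (\ref{eq:dom}) to $\mathbf 1_{\{a\}}\in\C$ shows that $\sigma^\varepsilon(\{a\})\ge\varepsilon$. Hence $\kappa=0$ and $m(\{H>0\})=0$. So $\phi$ is continuous, and it is affine on the closure of each component $J$ of $\{c\in(a,b):H(c)>0\}$.

Since $H(b)>0$, there is a rightmost component $J_0=(p_0,b)$, and $m((p_0,b])=0$. Therefore $\phi=e$ on $[p_0,b]$. On any other component $J=(p,q)$, $\phi$ agrees with a supporting line $\ell_J$ that is positive at $q$ and nonpositive at $b$. Thus $\ell_J$ is a positive multiple of $r_J-x$ for some $r_J\in(q,b]$. If $J$ lies to the left of another component $K$, then $\ell_J\le\ell_K$ on $K$ and to the right of $K$, by convexity. Evaluating at $r_K$ gives $r_J\le r_K$.

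Apply Lemma \ref{lem:cut} with $r=b$ and $\nu=w\sigma^\varepsilon$, and put $\sigma_J=\nu_J/w$. We get
\[
\sigma^\varepsilon=\sum_J\sigma_J,\qquad\sum_J|\sigma_J|\le|\sigma^\varepsilon| .
\]
For $J\ne J_0$, $w$ is a positive multiple of $(r_J-x)^{\alpha-1}$ on the closure of $J$, so $\sigma_J$ is an $\alpha$-spread with reference point $r_J$. The measure $\sigma_{J_0}$ is concentrated on $[p_0,b)$, passes at $b$, and satisfies
\begin{equation}\label{eq:value}
\int e^\alpha d\sigma_{J_0}=H(b)=V(\phi)\ge\int\phi^\alpha d\sigma .
\end{equation}

\textbf{Step 2.} \emph{Passing to the limit.} Apply Step 1 with $\varepsilon=1/n$. Denote the minimizer by $\phi_n$, the rightmost piece by $\sigma_0^n$, and its left endpoint by $p_0^n$. List the spreads $\sigma_j^n$, $j\ge1$, with intervals $[p_j^n,q_j^n]$ and reference points $r_j^n$, in order of decreasing length. Then $q_j^n-p_j^n\le(b-a)/j$. If the list is finite, continue it with zero measures and $p_j^n=q_j^n=r_j^n=a$.

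Along a diagonal subsequence, all these points converge to limits $p_0,p_j,q_j,r_j$, and each $\sigma_j^n$ converges weakly on $[a,b]$ to a limit $\tau_j$. For continuous $g\ge0$, the map $\tau\mapsto\int g\,d|\tau|$ is weakly lower semicontinuous. Hence $\sum_{j\ge0}|\tau_j|\le|\sigma|$, and in particular no $\tau_j$ has mass at $b$. The measure $\sigma_0:=\tau_0$ is concentrated on $[p_0,b)$ and passes at $b$. For $j\ge1$, $\tau_j$ is concentrated on $[p_j,q_j]$. It satisfies (\ref{eq:spread}) with $r=r_j$, because $(r_j^n-x)_+^{\alpha-1}$ converges uniformly to $(r_j-x)_+^{\alpha-1}$.

The measure $\tau_j$ can have an atom at $r_j$ only if $r_j=q_j$, and such an atom is nonnegative. Indeed, Lemma \ref{lem:basic}(iii) applied to $\sigma_j^n$ gives $\int(x-y)_+^\alpha d\tau_j\ge0$ for every real $y<q_j$. Divide by $(q_j-y)^\alpha$ and let $y\uparrow q_j$. Let $\sigma_j$ be $\tau_j$ with any atom at $r_j$ removed. Then $\sigma_j\le\tau_j$ and $|\sigma_j|\le|\tau_j|$. If $p_j<q_j$, then $\sigma_j$ is an $\alpha$-spread. If $p_j=q_j$, the first equality in (\ref{eq:spread}) gives $\sigma_j=0$.

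\textbf{Step 3.} \emph{Nothing is lost in the limit.} Let $\rho=\sigma-\sum_{j\ge0}\sigma_j$. We first show that $\rho\ge0$. Let $g\ge0$ be continuous on $[a,b]$, with modulus of continuity $\omega$. Lemma \ref{lem:basic}(iii) with $f=1$ shows that each $\sigma_j^n$, $j\ge1$, has nonnegative total mass. Comparing $g$ with $g(p_j^n)$ gives $\int g\,d\sigma_j^n\ge-\omega((b-a)/j)\|\sigma_j^n\|$. Summing over $j>N$ yields
\[
\int g\,d\Big(\sigma^{1/n}-\sum_{j=0}^N\sigma_j^n\Big)\ge-\omega\Big(\frac{b-a}N\Big)\|\sigma^{1/n}\| .
\]
Let $n\to\infty$ and then $N\to\infty$. We obtain $\sigma-\sum_j\tau_j\ge0$, and so $\rho\ge0$.

Now $\phi_n\ge e$, so (\ref{eq:value}) and Lemma \ref{lem:basic} give
\[
\int e^\alpha d\sigma_0^n\ \ge\ \int\phi_n^\alpha d\rho+\int\phi_n^\alpha d\sigma_0+\sum_{j\ge1}\int\phi_n^\alpha d\sigma_j\ \ge\ \int e^\alpha d\rho+\int e^\alpha d\sigma_0 .
\]
The left side converges to $\int e^\alpha d\sigma_0$. Since $e>0$ on $[a,b)$, it follows that $\rho=0$.

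\textbf{Step 4.} \emph{Ordering the pieces.} Discard the indices with $p_j=q_j$. The remaining intervals lie in $[a,p_0]$, have disjoint interiors, and have reference points that increase from left to right, since these properties hold for every $n$. Apply Lemma \ref{lem:cut} to $(r_j-x)^{\alpha-1}\sigma_j$ on $[a,r_j)$, and divide the pieces by $(r_j-x)^{\alpha-1}$. This splits $\sigma_j$ into irreducible spreads with the same reference point. The spreads with reference point $b$ pass at $b$ and lie to the right of all other spreads. Add them to $\sigma_0$, and lower $p_0$ to the infimum of their left endpoints if there are any. These operations preserve $\sum_j|\sigma_j|\le|\sigma|$, and equality holds because $\sum_j\sigma_j=\sigma$. Thus (a)--(c) hold.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:test}]
(i) We proceed in three steps.

\textbf{Step 1.} \emph{Each spread contains a negative run.} Suppose that $\tau$ has at most $k$ negative runs, and that $\tau'=h\tau$, with $0\le h\le1$, is an irreducible spread on $[p,q]$ with reference point $r$. We claim that one of the $k$ intervals is nonempty and contained in $(p,q)$.

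Let $\nu=(r-x)^{\alpha-1}\tau'$. The function $T_{\tau'}(c,r)=\int_p^c\nu([p,y])\,dy$ is positive on $(p,q)$ and zero at $q$. So there are $p\le y_1<y_2<q$ with $\nu([p,y_1])>0>\nu([p,y_2])$. As $\nu$ has total mass zero, it gives positive mass to $[p,y_1]$, negative mass to $(y_1,y_2]$, and positive mass to $(y_2,q]$. One of the $k$ intervals must therefore meet $(y_1,y_2]$, and it can contain neither $[p,y_1]$ nor $(y_2,q]$. This proves the claim.

\textbf{Step 2.} \emph{The test stops, and acceptance implies domination.} Suppose that a round removes $\tau'$. Then $\tau'$ is irreducible. Since $T_\tau(\cdot,r)=0$ on $[a,p]$, $\tau$ vanishes on $[a,p)$. Hence $(r-x)^{\alpha-1}\tau'$ is the piece that Lemma \ref{lem:cut}, applied to $(r-x)^{\alpha-1}\tau|_{[a,r)}$, assigns to $(p,q)$. In particular $\tau'=h\tau$ with $0\le h\le1$, and $\tau-\tau'$ vanishes on $[a,q)$. By Step 1, the number of negative runs falls by at least one. A measure without negative runs passes at $b$, so there are at most $k+1$ rounds. If the test accepts, it has written $\sigma$ as a sum of spreads and a measure that passes at $b$. Theorem \ref{thm:main} then gives $F\domI G$.

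\textbf{Step 3.} \emph{Domination implies acceptance.} Take an ordered decomposition of $\sigma$. By (a), each piece has the form $h\sigma$ with $0\le h\le1$. By Step 1 there are $m\le k$ spreads, which we number from left to right. If $m=0$, the test accepts at once.

Let $m\ge1$. Each spread passes at its own reference point, and $\sigma_0$ passes at $b$. By (c) and Lemma \ref{lem:mono}, all the pieces pass at $r_1$, and hence so does $\sigma$. The pieces other than $\sigma_1$ are concentrated on $[q_1,b)$, so $T_\sigma(c,r_1)=T_{\sigma_1}(c,r_1)$ for $c\le q_1$. This function is zero on $[a,p_1]$, positive on $(p_1,q_1)$, and zero at $q_1$. Since $\sigma$ does not vanish on $[a,q_1)$, Lemma \ref{lem:mono} with $c=q_1$ shows that $\sigma$ passes at no $r'>r_1$.

Thus $r^*(\sigma)=r_1<b$, and the test selects $(p,q)=(p_1,q_1)$. The measures $\tau'$ and $\sigma_1$ agree on $[a,q_1)$. By the definition of a spread, they also have the same atom at $q_1$. So the test removes $\sigma_1$, and the remainder has an ordered decomposition with $m-1$ spreads. By induction, the test recovers all the pieces and accepts. As the ordered decomposition was arbitrary, it is unique.

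(ii) Part (i) applies to $(F_N,G_N)$. If $F\domI G$, then for every $\phi\in\C$,
\[
\int\phi^\alpha dF_N\le\int\phi^\alpha dF\le\int\phi^\alpha dG\le\int\phi^\alpha dG_N ,
\]
because $\phi$ is decreasing. Conversely, suppose that $F_N\domI G_N$ for all $N$. Weak convergence gives (\ref{eq:dom}) for continuous $\phi\in\C$, and interpolation extends it to all of $\C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dense}]
The set $\mathcal U$ is contained in the maximal generator of $\domI$, which is $\I$ (see Appendix \ref{app:maximal}). Let $S=\{\phi\in\C:\phi(a)=1\}$. Each nonconstant $v\in\mathcal U$ is a positive affine transformation of $-\phi^\alpha$ for some $\phi\in S$. Let $S_{\mathcal U}$ be the set of these $\phi$. It suffices to show that every continuous member of $S$ is in the uniform closure of $S_{\mathcal U}$. By approximation, we need only consider a continuous piecewise linear $\phi_0\in S$ that is positive on $[a,b)$.

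Let $a=z_0<\dots<z_N=b$ be the knots of $\phi_0$, and define
\[
\nu=\sum_{i=1}^N\big(\delta_{z_{i-1}}+\delta_{z_i}-2\delta_{(z_{i-1}+z_i)/2}\big),\qquad \tau=\phi_0^{1-\alpha}\,\nu|_{[a,b)} .
\]
For $\phi\in S$, let $\psi=\phi^\alpha\phi_0^{1-\alpha}$, with $\psi(b)=0$. By Lemma \ref{lem:basic}(i), $\psi$ is convex on each $[z_{i-1},z_i]$. Hence $\int\phi^\alpha d\tau=\int\psi\,d\nu\ge0$, with equality exactly when $\psi$ is affine on each of these intervals.

Suppose that equality holds. On the interior of each interval, either $\psi$ vanishes identically, or $\phi=\psi^{1/\alpha}\phi_0^{1-1/\alpha}$ satisfies
\[
\phi''=-\frac{\alpha-1}{\alpha^2}\,\phi\,\Big(\frac{\psi'}{\psi}-\frac{\phi_0'}{\phi_0}\Big)^2 .
\]
Since $\phi$ is convex, the affine functions $\psi$ and $\phi_0$ are proportional on each closed interval. Adjacent intervals share a point where $\phi_0>0$, so the constants of proportionality agree. As $\phi(a)=\phi_0(a)$, we get $\phi=\phi_0$. Thus $\phi_0$ is the only member of $S$ with $\int\phi^\alpha d\tau=0$.

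For every $n$, the measure $\tau-\delta_a/n$ violates (\ref{eq:dom}) at $\phi_0$. By the assumption on $\mathcal U$, some $\phi_n\in S_{\mathcal U}$ must detect the violation, which means that $\int\phi_n^\alpha d\tau<1/n$. By Helly's theorem, a subsequence converges pointwise to some $\phi\in S$ with $\int\phi^\alpha d\tau=0$. So $\phi=\phi_0$. Monotone functions that converge pointwise to a continuous function on $[a,b]$ converge uniformly, which completes the proof.
\end{proof}

\subsection{Proofs of the results in Section \ref{sec:app}}

\begin{proof}[Proof of Proposition \ref{prop:self}]
Let $x_1=a$, $x_2=a+\lambda L$ and $x_3=a+L$. Then $b=a+(1+\lambda)L$ and
\[
\sigma=\pi_x\delta_{x_1}-\pi_y\delta_{x_2}+(1-\pi_x)\delta_{x_3}.
\]
The function $T_\sigma(\cdot,b)$ is piecewise linear and is nonnegative at $x_1$ and $x_2$. So $\sigma$ passes at $b$ if and only if $T_\sigma(b,b)\ge0$ and $T_\sigma(x_3,b)\ge0$, which is (A). By H\"older's inequality and its equality case, (B) is equivalent to
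\begin{equation}\label{eq:holder}
\pi_y\big((1-\lambda)s+\lambda t\big)^\alpha\le\pi_xs^\alpha+(1-\pi_x)t^\alpha\qquad\text{for all }s,t\ge0 .
\end{equation}
Condition (A) implies domination by Proposition \ref{prop:weighted}. Condition (B) implies it because $\phi(x_2)\le(1-\lambda)\phi(x_1)+\lambda\phi(x_3)$ for $\phi\in\C$.

Conversely, suppose that $F\domI G$ and that (A) fails. Then the ordered decomposition contains a spread $\sigma_1$. It is concentrated on $\{x_1,x_2,x_3\}$, so its interval is $[x_1,x_3]$. It therefore contains the whole negative atom, and $\sigma-\sigma_1\ge0$. Applying Lemma \ref{lem:basic}(iii) to the affine function with $f(x_1)=s$ and $f(x_3)=t$ gives (\ref{eq:holder}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:saving}]
Fix $s\in[0,w_0]$ and let $r=b-Rs\in[\bar y,b]$. By Lemma \ref{lem:mono}, $\sigma$ passes at $r$. For $y\in[0,r]$ we have
\[
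u'(Rs+y)-u'(b)=(r-y)^{\alpha-1}\psi(Rs+y),
\]
and $\psi(Rs+\cdot)$ is nonnegative, convex and zero at $r$. Lemma \ref{lem:basic}(ii) on the interval $[0,r]$ gives $\int u'(Rs+y)\,dG\ge\int u'(Rs+y)\,dF$. So at every $s$ the derivative of the objective is at least as large under $G$ as under $F$. Both objectives are strictly concave, and hence $g(G)\ge g(F)$.
\end{proof}

\end{document}
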